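# Classification of Linear and Nonlinear Multiplets in 𝒩=4, 7 and 8 Mechanics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delduc and Ivanov (arXiv:0706.0706) derived the two chiral multiplets **(2,4,2)** of 𝒩=4 mechanics by gauging the root multiplet. Assuming that every multiplet arises in this way, they argued that there are no others. We drop this assumption and solve the supersymmetry algebra for arbitrary nonlinear transformation laws without dimensionful constants. The **(2,4,2)** multiplets correspond to holomorphic maps of a Riemann surface to the sphere, so uniqueness holds everywhere except at branch points. We also classify all other 𝒩=4 multiplets with four fermions, and all 𝒩=7 and 𝒩=8 multiplets with eight. For 𝒩=8 there are exactly seventeen, all obtained by gauging. For 𝒩=7 there are, besides their restrictions, exactly two. Both are $G_2$ invariant, and neither comes from any root multiplet. For 𝒩=8 with any number of fermions of one chirality, the multiplets are labelled by subalgebras of an explicit Lie algebra.

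## 1 Introduction

In one dimension, extended supersymmetry admits off-shell multiplets whose transformation laws cannot be made linear. They govern the target geometries available in supersymmetric mechanics, so one would like to have their complete list. The minimal linear multiplets have long been known [3], and all of them descend from the "root" multiplet, which has no auxiliary fields [4].

Delduc and Ivanov explained this descent as the gauging of symmetries of the root multiplet [1,2]. In [1] they found that the two-parameter symmetries of the linear **(4,4,0)** multiplet give only the linear chiral multiplet and the nonlinear one of [5]. They inferred that no other **(2,4,2)** multiplet exists. The inference rests on the *root hypothesis*, that every multiplet is obtained by gauging a root multiplet.

Bellucci, Krivonos, Lechtenfeld and Shcherbakov [6] reached the same conclusion within another ansatz, in which two linear multiplets are glued along their fermions. They left open the completeness of this ansatz and the general **(3,4,1)** solution. For 𝒩=8 one knows the linear multiplets [7] and nonlinear examples with two, three and four physical bosons [8,9,10]. Non-minimal nonlinear examples have appeared recently [11]. The closure conditions for root multiplets are also known [12]. To our knowledge, no complete list of nonlinear multiplets with auxiliary fields has been established for 𝒩≥4.

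Here we obtain such lists without any ansatz.

- **𝒩=4, four fermions.** The **(2,4,2)** multiplets are the two known ones and a series of branched ones. The **(3,4,1)** multiplets are in one-to-one correspondence with Gauduchon–Tod geometries. There is one **(1,4,3)** multiplet and there are two **(0,4,4)** multiplets.
- **𝒩=8, eight fermions.** There are nine linear multiplets and eight nonlinear ones, the latter living on the spheres $S^0,\dots,S^7$. Here the root hypothesis is true.
- **𝒩=8, $8m$ fermions of one chirality.** The classification is purely algebraic. The root hypothesis fails for $m=2$.
- **𝒩=7, eight fermions.** Exactly two multiplets do not extend to 𝒩=8. The root hypothesis fails for both.

The method is to restrict the transformation laws to the nilpotent complex supercharges. This idea comes from harmonic superspace and the pure spinor formalism, and it was developed for linear $d=1$ multiplets in [13]. We show that the restriction loses no information in the nonlinear case, and we solve the resulting equations.

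## 2 Brief preliminaries

We absorb the customary factor $i$ in the phases of odd quantities and write
$$\{D_I,D_J\}=2\delta_{IJ}\partial_t\quad\Longleftrightarrow\quad D_\lambda^2=(\lambda\cdot\lambda)\,\partial_t,\qquad D_\lambda=\lambda^ID_I,\quad\lambda\in\mathbb C^{\mathcal N}.\tag{2.1}$$

A *multiplet* $(k,n,n-k)$ consists of $k$ physical bosons $x$, $n$ fermions $\psi$ and $n-k$ auxiliary bosons $F$, of dimensions $0$, $\frac12$ and $1$. The $x$ are coordinates on a target manifold $M$. The fields and their time derivatives obey no relations. The $D_I$ are real odd derivations of dimension $\frac12$ satisfying (2.1). They act on expressions that are smooth in $x$ and polynomial in the other variables. Thus any nonlinearity is allowed, but mass parameters are not.

Multiplets are *equivalent* if they are related by an invertible field redefinition preserving dimension. Unless stated otherwise we work near a point of $M$. *R-symmetry* means a constant $O(\mathcal N)$ rotation of the $D_I$.

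Suppose that a Lie algebra of symmetries preserves dimension, commutes with the $D_I$ and acts freely on $M$. By *gauging* it we mean passing to its invariants, so that velocities along the orbits become auxiliary fields. This is the component content of the superfield gauging of [1,2].

*General transformation laws.* Collect $\dot x$ and $F$ into a vector $b\in B=\mathbb R^n$. We allow $x$-dependent linear changes of $\psi$ and $b$, and shifts of $b$ by fermionic bilinears. Then $\dot x=\rho(b)+O(\psi^2)$, where $\rho(x):B\to T_xM$ is onto. By dimension,
$$D_\lambda x=\Gamma_\lambda\psi,\qquad D_\lambda\psi=R_\lambda b+C_\lambda(\psi,\psi),\qquad D_\lambda b=L_\lambda\dot\psi+G_\lambda.\tag{2.2}$$
All coefficients are linear in $\lambda$ and depend on $x$, and $G_\lambda$ consists of terms $b\psi$ and $\psi^3$.

The terms of (2.1) linear in $\dot\psi$ and in $b$ give
$$R_\lambda L_\lambda=L_\lambda R_\lambda=\lambda\cdot\lambda,\qquad\Gamma_\lambda=\rho L_\lambda.$$
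So $L_I,R_I$ form a Clifford module. This is a representation of a finite group and hence is rigid, so we can choose frames in which $L_I,R_I$ are constant. The remaining *frame changes* take values in the commutant of the module.

*Restriction to null $\lambda$.* Let $\lambda\ne0$ and $\lambda\cdot\lambda=0$. Choosing $\mu$ with $2\lambda\cdot\mu=1$, we have $R_\lambda L_\mu+R_\mu L_\lambda=1$, and therefore $\ker L_\lambda=\operatorname{im}R_\lambda$. The spaces
$$\mathcal S_\lambda=\operatorname{im}L_\lambda\subset B_{\mathbb C}$$
form a holomorphic bundle $\mathcal S$ over the projective quadric $\mathcal Y$ of null directions.

Put $\xi=L_\lambda\psi\in\mathcal S_\lambda$. Then $D_\lambda\xi=L_\lambda C_\lambda(\psi,\psi)$. The part of $D_\lambda^2\xi=0$ linear in $b$ reads $L_\lambda C_\lambda(R_\lambda b,\psi)=0$. Hence $D_\lambda\xi$ depends on $\psi$ only through $\xi$, and $D_\lambda$ restricts to a derivation $Q$ of the variables $x,\xi$:
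$$Qx=\rho(\xi),\qquad Q\xi=t_\lambda(\xi,\xi),\qquad Q^2=0.\tag{2.3}$$
For each $x$, the map $t$ is a holomorphic section of $\Lambda^2\mathcal S^*\otimes\mathcal S$ over $\mathcal Y$. It is real, in the sense that conjugation takes $t_\lambda$ to $t_{\bar\lambda}$. In the language of [14], (2.3) is a family of Lie algebroids.

*Reconstruction.* We shall repeatedly use that a polynomial vanishing on the null cone is divisible by $\lambda\cdot\lambda$.

Suppose first that two multiplets have the same $\rho$ and $t$. The difference $\Delta_\lambda$ of their $C_\lambda$ then obeys $L_\lambda\Delta_\lambda=(\lambda\cdot\lambda)c$. So $\Delta_\lambda=R_\lambda c$, which is removed by a shift of $b$. Once $D_\lambda x$ and $D_\lambda\psi$ agree, (2.1) forces $\dot x$ and $D_\lambda b$ to agree too.

Conversely, let $\rho,t$ satisfy (2.3). The function $t_\lambda(L_\lambda\psi,L_\lambda\psi)$ is holomorphic and homogeneous of degree two on the null cone. It therefore extends to a quadratic polynomial $\hat t_\lambda$. Since $R_\lambda\hat t_\lambda$ vanishes on the cone, we can define $C_\lambda$ by $R_\lambda\hat t_\lambda=(\lambda\cdot\lambda)C_\lambda$, and then $\hat t_\lambda=L_\lambda C_\lambda$. This fixes $D_\lambda x$ and $D_\lambda\psi$.

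On the cone $D_\lambda^2x=Q^2x=0$. We can thus define $\dot x=\rho(b)+O(\psi^2)$ by $D_\lambda^2x=(\lambda\cdot\lambda)\dot x$.

Next put $J_\lambda=D_\lambda\big(C_\lambda(\psi,\psi)\big)$. On the cone $L_\lambda J_\lambda=Q^2\xi=0$, so we define $G_\lambda$ by $L_\lambda J_\lambda=-(\lambda\cdot\lambda)G_\lambda$. Then $J_\lambda=-R_\lambda G_\lambda$, which is (2.1) on $\psi$.

Extend $D_\lambda$ to the time derivatives of $\psi$ and $b$ so that it commutes with $\partial_t$ on them. It also commutes with $\partial_t$ on $x$. Indeed, $D_\lambda x$ depends only on $x$ and $\psi$, so
$$(\lambda\cdot\lambda)D_\lambda\dot x=D_\lambda^2(D_\lambda x)=(\lambda\cdot\lambda)\,\partial_tD_\lambda x.$$
The derivation $D_\lambda^2-(\lambda\cdot\lambda)\partial_t$ now commutes with $D_\lambda$ and annihilates $x$ and $\psi$. It therefore annihilates $(\lambda\cdot\lambda)b=L_\lambda(D_\lambda\psi-C_\lambda)$, and the algebra closes on all fields. Since $\rho$ is onto, $b$ can be traded for $(\dot x,F)$. We have proved the following.

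**Result 1.** *Multiplets with a given Clifford module, up to equivalence, correspond one-to-one to real solutions $(\rho,t)$ of (2.3) with $\rho$ onto, up to changes of coordinates and frames.*

The possible $t$ will be found from the Borel–Weil theorem [15]. It says that an irreducible homogeneous bundle on $\mathcal Y$ has nonzero holomorphic sections only if its weight is dominant. In that case the sections form the irreducible representation with this highest weight.

## 3 Chiral multiplets

For $\mathcal N=n=4$ there are two Clifford modules, exchanged by a reflection of the supercharges. We take $\lambda,\psi,b$ to be quaternions and set $L_\lambda\psi=\lambda\psi$, $R_\lambda b=\bar\lambda b$. From now on a bar on $\lambda$ or $\psi$ conjugates only the quaternion or octonion units. Frame changes are right multiplications by nonzero quaternions.

In $2\times2$ matrix notation, $b=(b_i{}^a)$ and $\rho(b)=b_i{}^a\rho^i_a$. The vector fields $\rho^i_a$ obey
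$$\rho^2_2=\overline{\rho^1_1},\qquad\rho^1_2=-\overline{\rho^2_1}.$$
The first equation in (2.2) reads $D^i_Ax=\psi_A{}^a\rho^i_a$, where $D^i_A=(D^i,\bar D^i)$.

A null vector has the form $\lambda_i{}^A=u^+_iv^A$, and $\mathcal S_\lambda=u^+\otimes\mathbb C^2$. As $\mathcal S$ has rank two, $\Lambda^2\mathcal S^*\otimes\mathcal S\cong\mathcal S^*$. Its sections are linear in $u^+$. Hence
$$Q\xi=-\alpha(\xi)\,\xi,\qquad\alpha(x)\in B^*.$$
The condition $Q^2\xi=0$ is empty, being cubic in two odd variables. With $\rho^+_a=u^+_i\rho^i_a$ and $\alpha^+_a=u^+_i\alpha^i_a$, the condition $Q^2x=0$ becomes
$$[\rho^+_1,\rho^+_2]=\alpha^+_1\rho^+_2-\alpha^+_2\rho^+_1\qquad\text{for all }u^+.\tag{3.1}$$

Now let $k=2$. The pullback $\rho^*:T^*M\to B^*$ is injective and induces a metric on $M$. Its conformal class does not depend on the frame. Orient $M$ and choose an isothermal coordinate $z$.

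The covector $\rho^*dz$ is nonzero and null, so the matrix $dz(\rho^i_a)$ has rank one, $dz(\rho^i_a)=w^in_a$. The point $[w]\in\mathbb{CP}^1$ is independent of the frame and of the choice of holomorphic coordinate. Write $w=(-f,1)$ in an affine chart, and use the frame freedom to set $n=(1,0)$. By the reality conditions,
$$\rho^+_1=(u^+_2-fu^+_1)\,\partial_z,\qquad\rho^+_2=-(u^+_1+\bar fu^+_2)\,\partial_{\bar z}.\tag{3.2}$$

The $\partial_z$ component of (3.1) is
$$(u^+_1+\bar fu^+_2)\,u^+_1\,\partial_{\bar z}f=\alpha^+_2\,(u^+_2-fu^+_1).$$
Setting $u^+_2=fu^+_1$ gives $(1+|f|^2)\partial_{\bar z}f=0$. So $f$ is holomorphic, and then $\alpha=0$. Conversely, the fields (3.2) commute for every holomorphic $f$.

Since $D^i_Az=w^i\psi_A{}^1$, the superfield $z$ obeys
$$D^1z+f(z)D^2z=0,\qquad\bar D^1z+f(z)\bar D^2z=0.\tag{3.3}$$
All components are expressed through spinor derivatives of $z$ and $\bar z$, so the local descriptions patch together uniquely. A nonconstant $f$ can be brought locally to the form $z^p$ by an $SU(2)$ rotation and a change of $z$. The local degree $p$ is an invariant.

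**Result 2.** *Up to reflection, **(2,4,2)** multiplets with oriented target correspond one-to-one to Riemann surfaces $M$ with a holomorphic map $f:M\to\mathbb{CP}^1$. Locally, and up to R-symmetry, the inequivalent multiplets are (3.3) with $f=0$ or $f=z^p$, $p=1,2,\dots$*

The cases $f=0$ and $f=z$ are the linear and nonlinear chiral multiplets. The uniqueness proposed in [1] is therefore true away from the isolated branch points of $f$, and false at them.

Constraints of the form (3.3) already appear within the ansatz of [6]. There they are reduced to $f=z$ by taking $f$ as the new superfield, which is possible only where $f'\neq0$.

By the results of [1], the branched multiplets are not gaugings of the linear root multiplet. They do have nonlinear roots. Introduce a complex coordinate $y$, and add $u^+_1\partial_y$ to $\rho^+_1$ and $u^+_2\partial_{\bar y}$ to $\rho^+_2$. The two fields still commute, and $\rho$ now has rank four. Gauging the shifts of $y$ returns (3.3).

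## 4 Other 𝒩=4 multiplets

Let $\rho_\mu,\alpha_\mu$ be the components along the quaternion units $e_0=1,e_1,e_2,e_3$. The bivectors of the planes $\mathcal S_\lambda$ span the self-dual bivectors. So (3.1) is equivalent to
$$[\rho_0,\rho_1]+[\rho_2,\rho_3]=\alpha_0\rho_1-\alpha_1\rho_0+\alpha_2\rho_3-\alpha_3\rho_2\tag{4.1}$$
and its cyclic permutations in $1,2,3$.

*Four bosons.* Equation (3.1) says that all the distributions $\rho(\mathcal S_\lambda)$ are involutive, that is, $M$ is hypercomplex. This case is known [12], and (3.1) is the Lax form of the hypercomplex condition [16]. Its dimensional reductions are studied in [17].

*Three bosons.* A frame change turns the line $\ker\rho$ into $\mathbb Re_0$, and leaves only real rescalings. Then $\rho_0=0$ and the $\rho_j$ form a frame on $M$. Let $\sigma^j$ be the dual coframe and put $\omega=\alpha_j\sigma^j$. Equation (4.1) becomes
$$d\sigma^1=-\omega\wedge\sigma^1-\alpha_0\,\sigma^2\wedge\sigma^3\qquad\text{and cyclic permutations.}\tag{4.2}$$
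These are the equations of Gauduchon–Tod, or hyperCR Einstein–Weyl, geometry, first found by reducing hypercomplex four-manifolds [18]. The two multiplets of [5] correspond to flat space and the round $S^3$. Explicit solutions containing an arbitrary holomorphic function are given in [19], and each of them is thus an off-shell multiplet.

*One boson.* Choose the frame so that $\rho_0=\partial_x$ and $\rho_j=0$. Then (4.1) gives $\alpha_j=0$. The rescaling $\xi\to s(x)\xi$ with $s'=\alpha_0s$ removes $\alpha_0$, and a change of $x$ restores $\rho_0=\partial_x$. The multiplet is linear. This proves a uniqueness that was asserted in [6].

*No bosons.* Now $\alpha$ is an arbitrary constant. All its nonzero values are related by frame changes.

**Result 3.** *Up to reflection, **(3,4,1)** multiplets correspond one-to-one to coframes satisfying (4.2), modulo rescaling. Every **(1,4,3)** multiplet is linear. There are exactly two **(0,4,4)** multiplets.*

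## 5 𝒩=8 multiplets

There are again two irreducible Clifford modules, or chiralities, exchanged by a reflection. We take $m$ copies of one of them:
$$B=\mathbb O\otimes\mathbb R^m,\qquad L_\lambda\psi=\lambda\psi,\qquad R_\lambda b=\bar\lambda b.$$
Frame changes take values in $GL(m,\mathbb R)$. For eight fermions, $m=1$, this is no restriction.

*The form of $t$.* We have $\mathcal S_\lambda=U_\lambda\otimes\mathbb C^m$ with $U_\lambda=\lambda\mathbb O_{\mathbb C}$. By triality, $\mathcal Y$ is one of the two families of isotropic four-planes in $\mathbb O_{\mathbb C}$, and $U$ is its tautological bundle.

The bundle $U^*$ has $GL(4)$ weight $(1,0,0,0)$, and
$$U^*\otimes U^*\otimes U=(2,0,0,-1)\oplus(1,1,0,-1)\oplus2\times(1,0,0,0).$$
Dominance for $SO(8)$ means $\mu_1\ge\mu_2\ge\mu_3\ge|\mu_4|$, which only the last weight satisfies. The sections are therefore the maps $(s,s')\mapsto\alpha(s)s'+\beta(s')s$ with constant covectors $\alpha,\beta$.

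Restoring the factor $\mathbb R^m$ and using antisymmetry, we get
$$Q\xi=-A(\xi)\,\xi\tag{5.1}$$
with a unique real linear map $A(x):B\to\mathfrak{gl}(m)$.

*The conditions $Q^2=0$.* Put $\mathcal R(\xi,\xi)=Q(A(\xi))+A(\xi)^2$. Then $Q^2\xi=-\mathcal R(\xi,\xi)\xi$. So the $\mathfrak{gl}(m)$-valued two-form $\mathcal R$ obeys
$$\mathcal R(X_1,X_2)X_3+\text{cyclic}=0,\qquad X_j\in\mathcal S_\lambda.$$
Take $X_j=s_j\otimes c_j$, with $s_3$ outside the span of $s_1,s_2$. This is possible because $\dim U_\lambda=4$. The component along $s_3$ gives $\mathcal R(X_1,X_2)c_3=0$. Hence $\mathcal R$ vanishes on $\mathcal S_\lambda$.

Extend $Q$ to $P=M\times GL(m)$ by $Qg=gA(\xi)$. Then $Q^2g=g\mathcal R=0$ and $Q(g\xi)=0$. On functions on $P$ we have $Q=V_{g\xi}$, where
$$V_X=\rho(g^{-1}X)+gA(g^{-1}X)\cdot\partial_g,\qquad X\in B.\tag{5.2}$$
Thus (2.3) is equivalent to $[V_X,V_Y]=0$ for all $X,Y\in\mathcal S_\lambda$ and all null $\lambda$.

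The bilinear forms on $\mathbb O$ decompose as $\mathbf1+\mathbf{28}+\mathbf{35}$. Those vanishing on every $U_\lambda$ form a submodule. It contains the metric, but neither all skew forms nor all symmetric forms, so it is spanned by the metric. It follows that
$$[V_{s\otimes c},V_{s'\otimes c'}]=\langle s,s'\rangle\,Z_{c\wedge c'}\tag{5.3}$$
for some vector fields $Z$ on $P$.

Apply the Jacobi identity to $s\otimes c$, $s\otimes c'$ and $s''\otimes c''$, where $s$ is a unit vector orthogonal to $s''$. It gives $[Z_{c\wedge c'},V_{s''\otimes c''}]=0$. Since $s''$ is arbitrary, the $Z$ commute with all the $V$, and hence with each other.

So $V$ and $Z$ represent the two-step nilpotent algebra $\mathfrak n=B\oplus\Lambda^2\mathbb R^m$ with the bracket (5.3). Left multiplication of $g$ by $h\in GL(m)$ sends $V_X$ to $V_{hX}$. We therefore have an action on $P$ of
$$\mathfrak g_m=\mathfrak n\rtimes\mathfrak{gl}(m,\mathbb R).$$

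Here $\mathfrak{gl}(m)$ acts freely. Since $\rho$ is onto, its generators and the $V_X$ span $TP$. The stabilizer $\mathfrak h$ of a point thus satisfies
$$\mathfrak h\cap\mathfrak{gl}(m)=0,\qquad\mathfrak h+B+\mathfrak{gl}(m)=\mathfrak g_m.\tag{5.4}$$
A transitive action is locally determined by its stabilizer. A change of frame conjugates $\mathfrak h$ by $GL(m)$.

Conversely, let a subalgebra $\mathfrak h$ obey (5.4), and take for $P$ the local coset space $H\backslash G_m$. The first condition gives $P=M\times GL(m)$ locally. By equivariance the fields $V_X$ have the form (5.2), and the second condition makes $\rho$ onto. Result 1 then supplies a multiplet.

**Result 4.** *Local 𝒩=8 multiplets with $8m$ fermions of one chirality correspond one-to-one to $GL(m)$ conjugacy classes of subalgebras $\mathfrak h\subset\mathfrak g_m$ satisfying (5.4). The number of physical bosons is $k=8m+\frac12m(m-1)-\dim\mathfrak h$.*

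Concretely, take $m$ linear root multiplets $q^a$ and adjoin superfields $z^{ab}=-z^{ba}$:
$$D_\lambda q^a=\lambda\psi^a,\qquad D_\lambda\psi^a=\bar\lambda\dot q^a,\qquad D_\lambda z^{ab}=\tfrac12\langle q^a,\lambda\psi^b\rangle-\tfrac12\langle q^b,\lambda\psi^a\rangle.$$
These are the same formulas for $\mathfrak h=0$, with $\dot z^{ab}$ a composite field. The algebra $\mathfrak g_m$ acts on this system by symmetries, and the multiplet labelled by $\mathfrak h$ consists of the $\mathfrak h$-invariants.

*Eight fermions.* For $m=1$ there is no $z$, and $\mathfrak g_1$ consists of the eight shifts and the dilatation $\Delta$ of the linear root multiplet. Let $K$ be the space of shifts contained in $\mathfrak h$. By (5.4), either
$$\mathfrak h=K,\quad\dim K=8-k,$$
or
$$\mathfrak h=K\oplus\mathbb R(\Delta+p),\quad0\ne p\perp K,\quad\dim K=7-k.$$
Conjugation normalizes $|p|=1$. The R-symmetry acts on $B$ as $SO(8)$, and so is transitive on the data of each type with given $k$.

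The first type is linear. For the second type, let $\Pi$ project onto $K^\perp=\mathbb R^{k+1}$, and measure $q$ from the centre of the dilatation. The invariants are obtained by dividing $\Pi q$, the fermions and $\dot q$ by $|\Pi q|$. Call them $y\in S^k$, $\psi$ and $b$. They transform as
$$\begin{aligned}D_\lambda y&=\Pi(\lambda\psi)-\langle y,\lambda\psi\rangle\,y,\\ D_\lambda\psi&=\bar\lambda b-\langle y,\lambda\psi\rangle\,\psi,\\ D_\lambda b&=\lambda\big(\dot\psi+\langle y,b\rangle\psi\big)-\langle y,\lambda\psi\rangle\,b,\end{aligned}\tag{5.5}$$
with $\dot y=\Pi b-\langle y,b\rangle y$.

**Result 5.** *Locally, and up to R-symmetry, there are exactly seventeen 𝒩=8 multiplets with eight fermions: the linear ones with $0\le k\le8$, and the multiplets (5.5) with $0\le k\le7$. Each is a gauging of the linear root multiplet.*

Radial reduction was used for $k=3$ in [9], where its extension to other $k$ was suggested; see also [20]. The new statement is that nothing else exists. In particular no such multiplet depends on an arbitrary function, a possibility raised in [9].

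*Sixteen fermions.* Let $m=2$ and $X=s_1\otimes c_1+s_2\otimes c_2$, where $s_1,s_2$ are orthonormal and $c_1,c_2$ is a basis of $\mathbb R^2$. Set
$$\mathfrak h=e^{\operatorname{ad}X}\mathfrak{sl}(2,\mathbb R)=\big\{E-EX-\tfrac12[X,EX]\;:\;E\in\mathfrak{sl}(2,\mathbb R)\big\}.\tag{5.6}$$
We have $EX=0$ only for $E=0$. For the rotation $Ec_1=c_2$, $Ec_2=-c_1$ we have $[X,EX]=2c_1\wedge c_2\ne0$. So (5.4) holds, and we obtain a multiplet **(14,16,2)**.

Suppose it were obtained by gauging an algebra $\mathfrak k$ in some root multiplet, with space $\tilde P$ and stabilizer $\tilde{\mathfrak h}$. By Result 4, $\dim\tilde{\mathfrak h}=1$. In a $\mathfrak k$-invariant frame the two multiplets have the same $A$. Hence the projection $\tilde P\to P$ intertwines the actions of $\mathfrak g_2$, and $\mathfrak k$ commutes with $\mathfrak g_2$.

The algebra $\mathfrak h$ acts on the fibre over the base point, and $\mathfrak k$ is transitive on this fibre. The stabilizer $\tilde{\mathfrak h}$ therefore fixes every point of the fibre. It is thus the kernel of the action of $\mathfrak h$, and so an ideal. But $\mathfrak{sl}(2,\mathbb R)$ has no one-dimensional ideal.

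**Result 6.** *The **(14,16,2)** multiplet (5.6) is not a gauging of any root multiplet, linear or nonlinear.*

## 6 𝒩=7 multiplets

For $\mathcal N=7$ and $n=8$ the Clifford module is unique. It is $B=\mathbb O$ with $\lambda$ imaginary, and frame changes are real rescalings.

Let $\theta^a=(\theta^0,\theta^i)$ generate the exterior algebra of $B^*$, and let $\iota_a=\partial/\partial\theta^a$. We identify vectors with one-forms. With $\varphi_{ijk}=\langle e_ie_j,e_k\rangle$, put
$$\varphi=\tfrac16\varphi_{ijk}\theta^i\theta^j\theta^k,\qquad\varphi_i=\iota_i\varphi,\qquad\tilde\varphi=\tfrac16\varphi_i\varphi_i.$$
The two-forms $\omega_i=\theta^0\theta^i+\varphi_i$ represent left multiplication by $e_i$ and span the $\mathbf7$ of $Spin(7)$. The invariant Cayley form and its contractions are
$$\Phi=\tfrac16\omega_i\omega_i=\theta^0\varphi+\tilde\varphi,\qquad\Phi_a=\iota_a\Phi,\qquad\Phi_{ab}=\iota_b\iota_a\Phi.$$

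The group $Spin(7)$ is transitive on $S^7$, so every nonzero combination of the $\Phi_a$ is equivalent to a multiple of $\varphi$. In particular,
$$\text{no nonzero combination of the }\Phi_a\text{ is divisible by a one-form.}\tag{6.1}$$

*The form of $t$.* The bundle $\mathcal S^*$ has weight $(\frac12;\frac12,\frac12)$, the last two entries being a $Spin(5)$ weight. Dominance requires $\mu_1\ge\mu_2$, and the Borel–Weil theorem gives:

| bundle | weights | sections |
|---|---|---|
| $\Lambda^2\mathcal S^*$ | $(1;0,0)+(1;1,0)$ | $\mathbf7+\mathbf{21}$ |
| $\Lambda^3\mathcal S^*$ | $(\frac32;\frac12,\frac12)$ | $\mathbf{48}$ |
| $\Lambda^2\mathcal S^*\otimes\mathcal S$ | $2\times(\frac12;\frac12,\frac12)+(\frac12;\frac32,\frac12)$ | $\mathbf8+\mathbf8$ |

We have $\Lambda^2B^*=\mathbf7+\mathbf{21}$ and $\Lambda^3B^*=\mathbf8+\mathbf{48}$, and restriction of forms to each $\mathcal S_\lambda$ is onto. So no nonzero two-form vanishes on all $\mathcal S_\lambda$. The three-forms that do so are exactly the combinations of the $\Phi_a$.

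Since $\mathcal S_\lambda^\perp=\mathcal S_\lambda$, it follows that $v^b\Phi_{ab}(\xi,\xi)$ lies in $\mathcal S_\lambda$ for every $v\in B$. This expression and $\alpha(\xi)\xi$ account for both octets in the table. Hence $Q$ is the restriction to $\mathcal S_\lambda$ of the odd derivation
$$dx=\rho(\theta),\qquad d\theta^a=-\alpha\,\theta^a+v^b\Phi_{ab},\tag{6.2}$$
where $\alpha$ and $v$ depend on $x$. A frame change only rescales $v$. The conditions $Q^2=0$ become
$$d^2x=0,\qquad d^2\theta^a=K_{ab}\Phi_b\quad\text{for some matrix }K(x).\tag{6.3}$$

If $v\equiv0$, then $d^2\theta^a=-d\alpha\,\theta^a$, which must vanish by (6.1). So $d^2=0$, and the same $\rho,\alpha$ define an 𝒩=8 multiplet. Conversely, (5.1) shows that $v=0$ for any 𝒩=8 multiplet. Thus *a multiplet extends to 𝒩=8 if and only if $v\equiv0$.*

*The conditions on $v$.* Let $\delta$ be the derivation $\theta^a\mapsto v^b\Phi_{ab}$ at fixed $v$. For $v=e_0$ we have $\delta\theta^0=0$ and $\delta\theta^i=-\varphi_i$. Therefore
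$$\delta^2\theta^i=\varphi_j\,\iota_j\varphi_i=-3\,\iota_i\tilde\varphi=-3\Phi_i+3\theta^0\Phi_{i0}.$$
Covariance fixes $\delta^2$ for general $v$, and (6.2) gives
$$d^2\theta^a=-d\alpha\,\theta^a+T^b\Phi_{ab}-3\big(|v|^2\delta_{ab}-v_av_b\big)\Phi_b,\tag{6.4}$$
where
$$T^b\equiv\theta^cT_{cb}=dv^b+(3v-\alpha)\,v^b.\tag{6.5}$$

Equations (6.3) and (6.4) give a $Spin(7)$ covariant linear relation between $d\alpha$, $T$ and $K+3(|v|^2-v\otimes v)$. It splits according to $\mathbf8\otimes\mathbf8=\mathbf1+\mathbf{35}+\mathbf7+\mathbf{21}$. We need three of the four parts.

- For $T_{cb}=\nu\delta_{cb}$ one has $T^b\Phi_{ab}=3\nu\Phi_a$.
- For $T=e_0\otimes e_0$ one has $T^b\Phi_{ib}=-\theta^0\varphi_i$. By (6.1) this is not a combination of the $\Phi_b$. Schur's lemma then forces $T_{\mathbf{35}}=0$.
- In general $T^b\Phi_{ab}=\iota_a(T^b\Phi_b)-T_{ab}\Phi_b$. For $T$ in the $\mathbf{21}$, the invariance of $\Phi$ gives $T^b\Phi_b=0$. By (6.1), $K_{\mathbf{21}}=-T_{\mathbf{21}}$.

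Consequently
$$T_{(ab)}=\nu\delta_{ab},\qquad K_{(ab)}=3(\nu-|v|^2)\delta_{ab}+3v_av_b,\qquad K_{\mathbf{21}}=-T_{\mathbf{21}}.\tag{6.6}$$

Two further relations involve $\rho$. The differentials $w=dx$ of the coordinates span $(\ker\rho)^\perp$, and they obey $d^2w=0$. Also $dv^b$ vanishes on $\ker\rho$. Hence
$$w_aK_{ab}=0\quad\text{for }w\perp\ker\rho,\qquad X^cT_{cb}\propto v_b\quad\text{for }X\in\ker\rho.\tag{6.7}$$
Contracting the second relation with $X^b$ shows that
$$\nu=0\quad\text{whenever }\ker\rho\text{ contains a nonzero vector orthogonal to }v.\tag{6.8}$$

*Two or more bosons.* Suppose $k\ge2$ and $v\ne0$ on an open set. By (6.6) and (6.7),
$$(\nu-|v|^2)|w|^2+\langle v,w\rangle^2=0\qquad\text{for all }w\perp\ker\rho.$$
We can choose such a $w\neq0$ orthogonal to $v$, which gives $\nu=|v|^2\ne0$. The same equation then gives $v\in\ker\rho$, and (6.8) gives $\ker\rho=\mathbb Rv$.

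Now (6.7) says that $K_{ab}=v_an_b$ for some $n$, and (6.6) gives $n=3v$. So $K$ is symmetric and $T_{\mathbf{21}}=0$. By (6.7), the skew matrix $T_{\mathbf7}$ has the real eigenvector $v$ and so annihilates it. A nonzero element of the $\mathbf7$ is multiplication by an imaginary octonion, which is invertible. Hence $T_{\mathbf7}=0$.

Equation (6.5) has become
$$dv^b=(\alpha-3v)\,v^b+|v|^2\theta^b.$$
Apply $d$, and evaluate the component $b=1$ at a point where we have rotated $v$ into the direction $e_0$. Every term is divisible by $\theta^1$ except $-|v|^3\varphi_1$, which is not. This contradicts $d^2v^1=0$. Thus $v\equiv0$ for $k\ge2$.

*No bosons.* By (6.8), $T_{(ab)}=0$ whenever $k\le1$. For $k=0$ we have $T_{cb}=(3v_c-\alpha_c)v_b$, so $v\ne0$ implies $\alpha=3v$. A rescaling and an R-symmetry rotation set $v=e_0$.

*One boson.* Scale the frame so that $w=dx$ has unit length, and let a prime denote $\partial_x$. Then
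$$0=d^2x=w\,(w'+\alpha)+w^av^b\Phi_{ab}.$$
The last term is annihilated by $\iota_w$ and the first is divisible by $w$, so they vanish separately. Hence $v=s(x)w$, and $w'+\alpha$ is parallel to $w$.

The condition $T_{(ab)}=0$ reads
$$(s'+3s^2)\,w+s\,(w'-\alpha)=0.$$
Its component along $w$ is $s'=s\langle\alpha,w\rangle-3s^2$. So $s$ vanishes identically or nowhere.

In the second case $w'-\alpha$ is also parallel to $w$, and since $|w|=1$ we get $w'=0$. A rotation and a rescaling now make $v=e_0$. As before $\alpha=3v$, and a change of coordinate gives $dx=\theta^0$.

*The exceptional multiplets.* For both $k=0$ and $k=1$ we have arrived at
$$d\theta^0=0,\qquad d\theta^i=-3\theta^0\theta^i-\varphi_i,$$
with $dx=\theta^0$ when $k=1$. Here $T=0$ and $d\alpha=0$. So (6.4) gives $d^2\theta^0=0$ and $d^2\theta^i=-3\Phi_i$, and (6.3) is satisfied. By Result 1 both multiplets exist.

In octonionic form, $Q\xi=-\frac12\xi\xi-3\,\mathrm{Re}(\xi)\,\xi$. For imaginary $\lambda$ we have $\lambda\psi=2\,\mathrm{Re}(\lambda\psi)+\bar\psi\lambda$, and the Moufang identity gives $(\lambda\psi)(\bar\psi\lambda)=\lambda(\psi\bar\psi)\lambda$. These determine $C_\lambda$:
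$$D_\lambda x=\mathrm{Re}(\lambda\psi),\qquad D_\lambda\psi=\bar\lambda b-2\,\mathrm{Re}(\lambda\psi)\,\psi-\tfrac12(\psi\bar\psi)\lambda.\tag{6.9}$$
The law for $b$ follows as in Section 2, and $x$ is omitted for $k=0$. These laws use only the octonion product, so they are $G_2$ invariant.

Gauging does not change $t$, and we have shown that $v=0$ for every root multiplet. So (6.9) has no root.

**Result 7.** *Locally, and up to R-symmetry, exactly two 𝒩=7 multiplets with eight fermions are not restrictions of the 𝒩=8 multiplets of Result 5. They are the multiplets **(0,8,8)** and **(1,8,7)** given by (6.9). Neither is a gauging of any root multiplet, linear or nonlinear.*

## 7 Conclusions

We have shown that a nonlinear $d=1$ multiplet $(k,n,n-k)$ is determined by the action of its nilpotent supercharges. From this we obtained complete lists of the multiplets with the minimal number of fermions for 𝒩=4, 7 and 8.

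The two chiral multiplets of [1] are the only **(2,4,2)** multiplets at generic points of the target, and the branched multiplets (3.3) are the only additions. Arbitrary functions, which are present in the 𝒩=4 multiplets with three and four physical bosons, are absent for 𝒩=7 and 8.

The root hypothesis is not a general principle. It holds for 𝒩=8 with eight fermions, where the linear root multiplet suffices. For the **(2,4,2)** multiplets it holds only if nonlinear roots are admitted. It fails for 𝒩=8 with sixteen fermions and for 𝒩=7 with eight.

Several problems remain. We have not treated mass deformations, or the existence of invariant actions for the multiplets (5.6) and (6.9). Result 1 also applies to 𝒩=5, 6, to 𝒩=8 with both chiralities and to 𝒩>8, but we have not solved (2.3) in these cases.

## References

[1] F. Delduc, E. Ivanov, *The common origin of linear and nonlinear chiral multiplets in 𝒩=4 mechanics*, arXiv:0706.0706.

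[2] F. Delduc, E. Ivanov, *Gauging 𝒩=4 supersymmetric mechanics* I, II, hep-th/0605211, hep-th/0611247.

[3] S.J. Gates Jr., L. Rana, hep-th/9411091; A. Pashnev, F. Toppan, J. Math. Phys. 42 (2001) 5257, hep-th/0010135.

[4] S. Bellucci, S. Krivonos, A. Marrani, E. Orazi, Phys. Rev. D73 (2006) 025011, hep-th/0511249.

[5] E. Ivanov, O. Lechtenfeld, JHEP 0309 (2003) 073, hep-th/0307111; E. Ivanov, S. Krivonos, O. Lechtenfeld, Class. Quant. Grav. 21 (2004) 1031, hep-th/0310299.

[6] S. Bellucci, S. Krivonos, O. Lechtenfeld, A. Shcherbakov, *Superfield formulation of nonlinear N=4 supermultiplets*, arXiv:0710.3832.

[7] S. Bellucci, E. Ivanov, S. Krivonos, O. Lechtenfeld, Nucl. Phys. B699 (2004) 226, hep-th/0406015; E. Ivanov, O. Lechtenfeld, A. Sutulin, arXiv:0705.3064.

[8] S. Bellucci, A. Beylin, S. Krivonos, A. Shcherbakov, Phys. Lett. B633 (2006) 382, hep-th/0511054.

[9] S. Bellucci, S. Krivonos, A. Sutulin, *N=8 supersymmetric mechanics on the sphere $S^3$*, arXiv:0706.3466.

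[10] S. Bellucci, S. Krivonos, A. Marrani, Phys. Rev. D74 (2006) 045005, hep-th/0605165; E. Ivanov, Phys. Lett. B639 (2006) 579, hep-th/0605194.

[11] E. Ivanov, S. Sidorov, arXiv:2512.24692; S. Fedoruk, E. Ivanov, S. Sidorov, arXiv:2607.01107.

[12] G.W. Gibbons, G. Papadopoulos, K.S. Stelle, Nucl. Phys. B508 (1997) 623, hep-th/9706207; C.M. Hull, hep-th/9910028; F. Delduc, E. Ivanov, arXiv:1107.1429.

[13] R. Eager, S. Noja, R. Senghaas, J. Walcher, *Adinkras and pure spinors*, arXiv:2404.07167.

[14] A.Yu. Vaintrob, *Lie algebroids and homological vector fields*, Russ. Math. Surveys 52 (1997) 428.

[15] R. Bott, *Homogeneous vector bundles*, Ann. Math. 66 (1957) 203.

[16] M. Dunajski, *The twisted photon associated to hyper-Hermitian four-manifolds*, math/9808137.

[17] D.M.J. Calderbank, *Integrable background geometries*, SIGMA 10 (2014) 034, arXiv:1403.3471.

[18] P. Gauduchon, K.P. Tod, *Hyper-Hermitian metrics with symmetry*, J. Geom. Phys. 25 (1998) 291.

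[19] D.M.J. Calderbank, K.P. Tod, *Einstein metrics, hypercomplex structures and the Toda field equation*, Diff. Geom. Appl. 14 (2001) 199.

[20] L. Faria Carvalho, Z. Kuznetsova, F. Toppan, arXiv:0912.3279.
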